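\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\dH}{\mathcal{H}}
\newcommand{\dP}{\mathcal{P}}
\newcommand{\dR}{\mathcal{R}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}
\title{A short proof of the stability theorem for $4$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"uredi showed that for even $q$, a $C_4$-free graph on $q^2+q+1$ vertices has at most $\frac12q(q+1)^2$ edges.
He, Ma and Yang proved that any such graph which comes within $\frac12q-o(q)$ edges of this bound lies in a unique polarity graph.
We give a short, self-contained proof of their theorem at full strength, with $13q^{4/5}$ as the term $o(q)$.
The main step is a dichotomy: at all but a few vertices, either almost all or almost none of the edges lie in triangles.
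This locates the absolute points of the polarity before the plane has been constructed, and once loops are placed at enough of them, the plane and the polarity follow by elementary counting.
\end{abstract}

\section{Introduction}
Write $\ex(n,C_4)$ for the largest size of a graph on $n$ vertices that is {\it $C_4$-free}, that is, has no cycle of length four.
Its asymptotic value is $\frac12n^{3/2}$. The upper bound can be found in Reiman \cite{R58}.
The lower bound comes from the polarity graphs of Erd\H{o}s, R\'enyi and S\'os \cite{ERS} and Brown \cite{Br66},
which have $q^2+q+1$ vertices and $\frac12q(q+1)^2$ edges for each prime power $q$. (Definitions are given in Section \ref{sec:preli}.)
F\"uredi showed that these graphs are extremal for large $q$.

\begin{thm}[F\"uredi, \cite{Fu83,Fur96}]
If $q$ is even or $q\geq 14$, then $\ex(q^2+q+1,C_4)\leq \frac12q(q+1)^2$.
\end{thm}

For large even $q$, He, Ma and Yang \cite{HMY21} proved that a $C_4$-free graph missing this bound by at most $0.2q-1$ edges extends to a unique polarity graph.
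In \cite[Theorems 1.3 and 3.1]{HMY23} they raised the permitted loss to $\frac12q-o(q)$.
Their theorem sharpens F\"uredi's bound for infinitely many $q$, and London \cite{L26} has since applied it to spanning trees of $C_4$-free graphs.
The purpose of this paper is to give a much simpler proof of it, in the following explicit form.

\begin{thm}\label{thm:main}
Let $0<c<1$ and let $q\geq 10^7(1-c)^{-5}$ be even. Suppose that $G$ is $C_4$-free, has $q^2+q+1$ vertices, and satisfies
$$e(G)\geq \frac12q(q+1)^2-\frac c2q.$$
Then exactly one polarity graph of order $q$ on the vertex set $V(G)$ contains $G$.
\end{thm}

Choosing $1-c=(10^7/q)^{1/5}$ shows that $\frac12q(q+1)^2-\frac12q+13q^{4/5}$ edges are enough for every even $q>10^7$.
For comparison, the threshold recorded in \cite{HMY23}, for graphs of maximum degree $q+1$, is $10^{10}(1-c)^{-6}$.

The only earlier proof we know is the one in \cite{HMY23}, which builds on \cite{Fur88,HMY21}.
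It first reduces to maximum degree $q+1$. It then assembles $q^2$ pairwise intersecting lines, through a long analysis of the vertices with one or two neighbors of degree $q$ and of two auxiliary graphs.
Finally it obtains a polarity from results of Metsch \cite{Met91}, Dow \cite{D83} and F\"uredi \cite{Fur88}, together with a study of neighborhoods that are only nearly collinear.

We keep the underlying plan of \cite{Fur88,HMY21,HMY23}, in which neighborhoods become lines of a plane, but avoid most of this work.
No reduction of the maximum degree is made. The long analysis is replaced by one double count (Claim \ref{cla:dichotomy}), which allows us to add loops to $G$ without giving any pair two common neighbors.
After that so few lines are missing that {\it every} neighborhood is collinear, and the symmetry and uniqueness of the polarity follow from a single observation.
We use only two known facts from finite geometry, and prove each in a few lines.

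The paper is arranged as follows. Section \ref{sec:preli} contains the notation and the tools, and Section \ref{sec:outline} describes the three steps of the proof.
These steps are carried out in Sections \ref{sec:deficiency}, \ref{sec:loops} and \ref{sec:polarity}. Section \ref{sec:concluding} comments on the limits of the argument.

\section{Preliminaries}\label{sec:preli}

\subsection{Notation}
Throughout, $q\geq 2$ is an integer, $n=q^2+q+1$, and $V$ is a set of $n$ vertices.
For a function $h$ on $V$ and a set $W\subseteq V$, we put $h(W)=\sum_{w\in W}h(w)$.
We write $N(v)$ for the neighborhood of $v$ in a graph on $V$, and $d(v)=|N(v)|$.
Graphs are simple unless loops are mentioned. A loop at $v$ puts $v$ into $N(v)$, and so adds one to $d(v)$.

Following Ma and Yang \cite{MY23}, we let the {\it deficiency} $f(v)=q+1-d(v)$ take either sign, and we put $g(v)=|f(v)|$. We also set
$$U(v)=\{w\in V\setminus\{v\}: N(v)\cap N(w)=\emptyset\}.$$
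Note that $w\in U(v)$ if and only if $v\in U(w)$. In a simple graph, an edge $vw$ lies in no triangle exactly when $w\in U(v)$.

\subsection{Projective planes and polarity graphs}
A hypergraph is {\it $1$-intersecting} if every two of its edges share exactly one vertex.
A $1$-intersecting hypergraph on $V$ that is $(q+1)$-uniform and $(q+1)$-regular is a {\it projective plane of order $q$}, and its vertices and edges are called {\it points} and {\it lines}.
It has $n$ lines, and exactly one of them passes through any two given points.
A {\it polarity} is a bijection $\pi$ from the points to the lines such that $x\in\pi(y)$ if and only if $y\in\pi(x)$.
Its {\it polarity graph} joins distinct points $x,y$ when $x\in\pi(y)$, and its {\it absolute points} are those with $x\in\pi(x)$.

The next two lemmas are known, and we include the standard arguments for them.

\begin{lem}[de Bruijn and Erd\H{o}s, \cite{dBE}]\label{lem:dBE}
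If a set $W$ of points of a projective plane is not contained in a line, then at least $|W|$ lines contain two or more points of $W$.
\end{lem}
\begin{proof}
Let $M$ be the incidence matrix whose rows are the points of $W$ and whose columns are these lines.
Each point of $W$ is on at least two of them, so $MM^{\top}$ is the all-ones matrix plus a diagonal matrix with positive diagonal.
It is therefore positive definite, and $M$ has rank $|W|$.
\end{proof}

\begin{lem}[see Dow, \cite{D83}]\label{lem:complete}
Every $1$-intersecting $(q+1)$-uniform hypergraph $\dH$ on $V$ with at least $q^2$ edges is contained in a projective plane of order $q$ on $V$.
\end{lem}
\begin{proof}
Let $\dH$ have $b=n-m$ edges, of which $r(p)$ contain the vertex $p$.
The edges through $p$ are disjoint outside $p$, so $r(p)\leq q+1$. Also $\sum_p(q+1-r(p))=m(q+1)$.
Hence $m\geq 0$, and $\dH$ is a plane if $m=0$. It suffices to show that an edge can be added when $m>0$.

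Each edge $E$ satisfies $\sum_{p\in E}r(p)=b+q$, that is, $\sum_{p\in E}(q+1-r(p))=m$. Summing over $E$ gives
$$\sum_p r(p)\big(q+1-r(p)\big)=mb>m(q^2-1)=(q-1)\sum_p\big(q+1-r(p)\big).$$
So some $p$ has $r(p)=q$. Let $F$ consist of $p$ and the $q$ vertices missed by the edges through $p$. These edges meet $F$ only in $p$.
Any other edge meets them in $q$ distinct vertices, and its one remaining vertex is in $F$. Thus $F$ can be added.
\end{proof}

\subsection{$C_4$-free graphs with loops}
Call a graph, possibly with loops, {\it linear} if no two distinct vertices have more than one common neighbor.
A simple graph is linear exactly when it is $C_4$-free. In a linear graph, for every vertex $v$,
\begin{equation}\label{equ:disjoint}
\mbox{the sets $N(w)\setminus\{v\}$ with $w\in N(v)$ are pairwise disjoint.}
\end{equation}

We need three elementary counts. Part (a) below appears as an inequality in \cite{MY23}, part (b) is a version of the usual count of parallel lines in a linear space,
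and part (c) is F\"uredi's parity observation \cite{Fu83}.

\begin{lem}\label{lem:count}
The following hold for vertices $v,w$ of a linear graph on $V$.
\begin{itemize}
\item[(a)] $|U(v)|=qf(v)+f(N(v))$.
\item[(b)] If $w\notin N(v)$, which is always the case when $U(v)$ meets $N(w)$, then
$$|N(v)\cap U(w)|=|N(w)\cap U(v)|+d(v)-d(w).$$
In particular, if $d(v)=d(w)$ and $U(v)$ meets $N(w)$, then $U(w)$ meets $N(v)$.
\item[(c)] If there are no loops and $d(v)$ is odd, then $U(v)$ meets $N(v)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The sets in \eqref{equ:disjoint} and $U(v)$ partition $V\setminus\{v\}$. So $|U(v)|=q(q+1)-\sum_{w\in N(v)}(q-f(w))=qf(v)+f(N(v))$.

(b) If $w\in N(v)$, then $w$ is a common neighbor of $v$ and each vertex of $N(w)$, so $U(v)$ misses $N(w)$.
If $w\notin N(v)$, count the walks of length three from $v$ to $w$.
By their second vertex there are $d(v)-|N(v)\cap U(w)|$ of them, and by their third vertex there are $d(w)-|N(w)\cap U(v)|$.

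(c) The edges inside $N(v)$ form a matching, and an unmatched vertex belongs to $U(v)$.
\end{proof}

\section{Proof outline of Theorem \ref{thm:main}}\label{sec:outline}
From now on $c$, $q$ and $G$ are as in Theorem \ref{thm:main}, and $V=V(G)$.
Let $T$ be the set of vertices of degree $q+1$ and let $S=V\setminus T$. With $\delta=(1-c)/6<1/6$, the hypotheses give
\begin{equation}\label{equ:q}
\delta q\geq 1000\,\delta^{-4},\qquad \delta q\geq 400\sqrt q,
\end{equation}
and
\begin{equation}\label{equ:fV}
f(V)=(q+1)n-2e(G)\leq (1+c)q+1=(2-6\delta)q+1.
\end{equation}

A polarity graph with a loop at each absolute point is linear and $(q+1)$-regular.
We therefore expect about $q$ units of the deficiency in \eqref{equ:fV} to come from missing loops, and our aim is to put loops back.

\begin{itemize}[leftmargin=16mm]
\item[Step 1.] There is little cancellation in \eqref{equ:fV}: we still have $g(V)\leq(2-5\delta)q$.
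\item[Step 2.] Loops can be added so that the graph stays linear and all but $m$ neighborhoods form a $1$-intersecting $(q+1)$-uniform hypergraph. Here $m$ is at most $q$ and is less than the minimum degree of $G$.
\item[Step 3.] Lemma \ref{lem:complete} gives a plane, and Lemma \ref{lem:dBE} puts each $N(x)$ inside one of its lines. The map sending $x$ to this line is the required polarity.
\end{itemize}

\section{Bounding the total deficiency}\label{sec:deficiency}
In this section we carry out Step 1. A crude bound comes from a matrix of the kind used for graphs close to the Moore bound (see \cite{EFH}).
We then improve it by a weighted count adapted from the last claim of \cite[Section 4]{HMY23}.

\begin{lem}\label{lem:g}
$|S|\leq g(V)\leq(2-5\delta)q$.
\end{lem}
\begin{proof}
The first inequality is clear. Let $S^+$ and $S^-$ be the sets of vertices of degree at least $q+2$ and at most $q$, respectively.
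Then $g(S^-)=f(V)+g(S^+)$. Since $|U(v)|\geq 0$, Lemma \ref{lem:count}(a) gives
\begin{equation}\label{equ:large}
q\,g(v)\leq f(N(v))\leq g(N(v)\cap S^-)\quad\mbox{for all } v\in S^+.
\end{equation}

Let $A$ be the adjacency matrix of $G$, let $J$ be the all-ones matrix, and put $D=qI+J-A^2$.
Row $v$ of $D$ has $f(v)$ on the diagonal, ones in the columns of $U(v)$, and zeros elsewhere. By Lemma \ref{lem:count}(a) and \eqref{equ:fV},
$$\sum_{v,w}D_{vw}^2=\sum_v\big(f(v)^2+|U(v)|\big)=\sum_v f(v)\big(f(v)+q+d(v)\big)=(2q+1)f(V)\leq 4q^2.$$
So $0\leq f(V)\leq 2q$, and both the Euclidean norm $\|f\|$ and the operator norm of $D$ are at most $2q$.
As $(Af)_v=f(N(v))$, it follows from \eqref{equ:large} that
$$q^2g(S^+)\leq\sum_{v\in S^+}q^2g(v)^2\leq\|Af\|^2=q\|f\|^2+f(V)^2-f^{\top}Df\leq 4q^3+4q^2+8q^3.$$
Hence $g(S^+)\leq 13q$ and $g(S^-)\leq 15q$.

Now let $w\in S^-$ have $k$ neighbors in $S^+$. For each such neighbor $v$, \eqref{equ:large} gives
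$$g\big((N(v)\setminus\{w\})\cap S^-\big)\geq q-g(w)=d(w)-1\geq k-1.$$
By \eqref{equ:disjoint} we get $k(k-1)\leq g(S^-)\leq 15q$, so $k\leq4\sqrt q$.
Summing \eqref{equ:large} over $S^+$ now yields $q\,g(S^+)\leq 4\sqrt q\,g(S^-)$, and thus $g(S^+)\leq60\sqrt q$.
By \eqref{equ:q} and \eqref{equ:fV}, $g(V)=f(V)+2g(S^+)\leq(2-5\delta)q$.
\end{proof}

\section{Building a large $1$-intersecting hypergraph}\label{sec:loops}
We turn to Step 2. The exceptional set $B$ below is a variant of the one in \cite[Section 5]{HMY23}.

\begin{dfn}
For $x\in V$, let $t(x)=|N(x)\cap T|$ and $Y(x)=N(x)\cap U(x)\cap T$. Define
\begin{align*}
B&=\{x\in V: g(x)+|N(x)\cap S|>\delta q\},\\
K&=\{x\in V\setminus B: |Y(x)|\geq(1-\delta)q \mbox{ and } |N(x)\cap B|\leq1\},\\
L&=\{x\in K: d(x)=q\}.
\end{align*}
Let $G'$ be obtained from $G$ by adding a loop at each vertex of $L$. Let $R=(T\cup L)\setminus B$ and $m=n-|R|$.
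\end{dfn}

Thus $Y(x)$ consists of the vertices of $T$ joined to $x$ by an edge that lies in no triangle.
Primed symbols refer to $G'$, and unprimed ones always refer to $G$.
In particular, $S'=S\setminus L$ is the set of vertices whose degree in $G'$ is not $q+1$, and $V\setminus R=S'\cup B$.
The goal of this section is the following.

\begin{lem}\label{lem:loops}
The graph $G'$ is linear, and $\dR=\{N'(a):a\in R\}$ is a $1$-intersecting $(q+1)$-uniform hypergraph with $n-m$ edges. Moreover, for all distinct $x,y\in V$,
\begin{equation}\label{equ:m}
m\leq q,\qquad d(x)\geq m+2,\qquad d(x)+d(y)>q+2.
\end{equation}
\end{lem}

\subsection{Locating the absolute points}

\begin{claim}\label{cla:B}
We have $|B|\leq33\delta^{-2}$, and every $x\notin B$ satisfies
$$t(x)\geq(1-\delta)q+1\quad\mbox{and}\quad |U(x)|\leq qf(x)+(1-4\delta)q.$$
\end{claim}
\begin{proof}
By Lemma \ref{lem:g}, at most $4/\delta\leq\delta^{-2}$ vertices have $g(x)>\delta q/2$, and $S$ contains fewer than $2q^2$ pairs.
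A vertex with more than $\delta q/2$ neighbors in $S$ is the common neighbor of at least $\delta^2q^2/16$ of these pairs, so there are at most $32\delta^{-2}$ such vertices. This bounds $|B|$.

Let $x\notin B$. Then $t(x)\geq q+1-g(x)-|N(x)\cap S|\geq(1-\delta)q+1$.
Since $q$ is even, Lemma \ref{lem:count}(a) and (c) show that each $v\in T$ has $f(N(v))\geq1$, and hence a neighbor of degree at most $q$.
So $n-|S|\leq q|S|$, which gives $|S|>q$. Consequently
$$f(N(x))\leq g(V)-|S\setminus N(x)|\leq(2-5\delta)q-(1-\delta)q=(1-4\delta)q,$$
and the bound on $|U(x)|$ follows from Lemma \ref{lem:count}(a).
\end{proof}

The next claim is the heart of the proof.

\begin{claim}\label{cla:dichotomy}
If $x\notin B$, then $|Y(x)|\leq g(x)$ or $|Y(x)|\geq(1-\delta)q$.
\end{claim}
\begin{proof}
Put $j=|Y(x)|+1-g(x)$ and $k=t(x)-|Y(x)|$. If the claim fails for $x$, then $j,k\geq2$ by Claim \ref{cla:B}.

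Let $z$ be any of the $k$ vertices of $(N(x)\cap T)\setminus Y(x)$, so that $x\notin U(z)$.
For each $v\in Y(x)$, the set $U(v)$ meets $N(z)$ in $x$, and so $U(z)$ meets $N(v)$ by Lemma \ref{lem:count}(b).
By Lemma \ref{lem:count}(c), $U(z)$ also meets $N(z)$.
These $|Y(x)|+1$ neighborhoods are disjoint outside $x$. Hence $f(N(z))=|U(z)|\geq|Y(x)|+1$, and therefore $g(N(z)\setminus\{x\})\geq j$.
Summing over $z$, and using \eqref{equ:disjoint} and $(j-2)(k-2)\geq0$, we obtain
$$g(V)\geq jk\geq2(j+k-2)=2\big(t(x)-1-g(x)\big)\geq(2-4\delta)q.$$
This contradicts Lemma \ref{lem:g}.
\end{proof}

\begin{claim}\label{cla:K}
Every vertex of $K$ has degree at most $q$, and $|K|\geq(1-\delta)q$.
\end{claim}
\begin{proof}
If $x\notin B$ and $|Y(x)|\geq(1-\delta)q$, then the bound on $|U(x)|$ in Claim \ref{cla:B} forces $f(x)>0$, so $|Y(x)|\leq d(x)\leq q$.
At most $\binom{|B|}2$ vertices have two or more neighbors in $B$, so there are at most $|K|+\binom{|B|}2$ such $x$.
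Every other $x\notin B$ has $|Y(x)|\leq g(x)$ by Claim \ref{cla:dichotomy}, and every $x\in B$ has $|Y(x)|\leq q+1+g(x)\leq3q$.
By Lemma \ref{lem:count}(c), each vertex of $T$ belongs to some $Y(x)$. Therefore
$$q^2-q\leq|T|\leq\sum_x|Y(x)|\leq q|K|+q\binom{|B|}2+2q+3q|B|.$$
By Claim \ref{cla:B} and \eqref{equ:q}, this gives $|K|\geq q-1000\delta^{-4}\geq(1-\delta)q$.
\end{proof}

\begin{claim}\label{cla:L}
No vertex of $L$ lies in a triangle of $G$, and no two vertices of $L$ are adjacent.
\end{claim}
\begin{proof}
Suppose that $x\in L$ violates one of these assertions.
We find a neighbor $z$ of $x$ and at least $(1-\delta)q$ vertices $w\in N(z)\cap T$ for which $U(x)$ meets $N(w)\setminus\{z\}$.

If $x$ lies in a triangle, then by the definition of $K$ the triangle has another vertex $z\notin B$, and $z\notin U(x)$.
At least $t(z)-1\geq(1-\delta)q$ vertices $w\in N(z)\cap T$ are not adjacent to $x$. For each of them, Lemma \ref{lem:count}(b) gives $|N(w)\cap U(x)|\geq d(w)-d(x)=1$.

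If $x$ has a neighbor $z\in L$, take the vertices $w\in Y(z)$. For each of them $z\in N(x)\cap U(w)$, so Lemma \ref{lem:count}(b) gives $|N(w)\cap U(x)|\geq2$.

In both cases $w\neq x$, as $x\notin T$. By \eqref{equ:disjoint}, the sets $N(w)\setminus\{z\}$ are thus disjoint from one another and from $Y(x)\subseteq N(x)$.
Hence $|U(x)|\geq(1-\delta)q+|Y(x)|\geq(2-2\delta)q$, whereas Claim \ref{cla:B} gives $|U(x)|\leq(2-4\delta)q$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:loops}}
Two distinct vertices can gain a common neighbor in $G'$ only if they are adjacent and one of them is in $L$.
By Claim \ref{cla:L}, such a pair has no common neighbor in $G$ and gains exactly one. So $G'$ is linear.

Let $h(x)=g(x)-1$ for $x\in K$, and $h(x)=g(x)$ otherwise. By Claim \ref{cla:K}, $h$ is nonnegative everywhere and at least $1$ on $S'$. Together with Lemma \ref{lem:g}, that claim also gives
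\begin{equation}\label{equ:h}
|S'|\leq h(V)=g(V)-|K|\leq(1-4\delta)q.
\end{equation}
Since $|B|\leq\delta q$, we get $m\leq|S'|+\delta q\leq q$. Every vertex $x$ has $d(x)\geq q-h(x)$ and $h(x)\leq h(V)-|S'|+1$. So for distinct $x$ and $y$,
$$d(x)\geq|S'|+4\delta q-1\geq m+2\quad\mbox{and}\quad d(x)+d(y)\geq2q-h(V)>q+2.$$
This proves \eqref{equ:m}.

The sets $N'(a)$ with $a\in R$ have size $q+1$, and any two share at most one vertex. It remains to rule out that two of them, say $N'(a)$ and $N'(b)$, are disjoint.
In that case, for each $w\in N(a)\cap T$, the set $U'(b)$ meets $N'(w)$ in $a$.
Applying Lemma \ref{lem:count} to $G'$, we see from (b) that $U'(w)\neq\emptyset$, and then from (a) that $N'(w)$ contains a vertex of $S'$.
As $a\notin S'$, \eqref{equ:disjoint} shows that different $w$ give different vertices of $S'$.
Hence $|S'|\geq t(a)>(1-\delta)q$, contrary to \eqref{equ:h}. \qed

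\section{Recovering the polarity}\label{sec:polarity}
We now finish the proof of Theorem \ref{thm:main}. By Lemmas \ref{lem:loops} and \ref{lem:complete}, $\dR$ is contained in a projective plane $\dP$ of order $q$ on $V$.
Exactly $m$ lines of $\dP$ are not in $\dR$.

\begin{claim}\label{cla:line}
Suppose that $W\subseteq V$ has more than $m$ points and shares at most one point with each member of $\dR\setminus\{W\}$. Then $W$ is contained in a line of $\dP$.
\end{claim}
\begin{proof}
Otherwise $W\notin\dR$, and Lemma \ref{lem:dBE} gives more than $m$ lines with at least two points in $W$. None of them is in $\dR$, a contradiction.
\end{proof}

Since $G'$ is linear and $d(x)\geq m+2$, each $N'(x)$ lies in a unique line of $\dP$, which we call $\pi(x)$.
For distinct $x$ and $y$, \eqref{equ:m} gives $|N(x)\cup N(y)|\geq d(x)+d(y)-1>q+1$, so $\pi(x)\neq\pi(y)$.
Thus $\pi$ is a bijection from $V$ to the lines of $\dP$.

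\begin{claim}\label{cla:unique}
Suppose that $\sigma$ assigns to each $x\in V$ a set of size $q+1$ with $N(x)\subseteq\sigma(x)\subseteq V$, and that $|\sigma(x)\cap\sigma(y)|=1$ whenever $x\neq y$. Then $\sigma=\pi$.
\end{claim}
\begin{proof}
Clearly $\sigma(v)=N(v)$ for $v\in T$. For $x\in L$, write $\sigma(x)=N(x)\cup\{y\}$.
If $v\in Y(x)$, then $N(v)=\sigma(v)$ meets $\sigma(x)$ but misses $N(x)$, so $y\in N(v)$.
Two distinct vertices of $Y(x)$ have $x$ as their only common neighbor, and hence $y=x$.
We have shown that $\sigma(a)=N'(a)$ for all $a\in R$.

It follows that Claim \ref{cla:line} applies to $W=\sigma(x)$ for every $x\in V$. So $\sigma(x)$ is a line of $\dP$.
It shares the $d(x)\geq2$ points of $N(x)$ with $\pi(x)$, and therefore equals $\pi(x)$.
\end{proof}

Consider $\sigma(x)=\{y\in V:x\in\pi(y)\}$. Each point is on $q+1$ lines, any two points are on exactly one line, and $\pi$ is a bijection.
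So these sets have size $q+1$ and any two share exactly one vertex.
If $y\in N(x)$, then $x\in N(y)\subseteq\pi(y)$, so $N(x)\subseteq\sigma(x)$.
Claim \ref{cla:unique} now gives $\sigma=\pi$, which says that $\pi$ is a polarity. Its polarity graph contains $G$, because $N(x)\subseteq\pi(x)$ for all $x$.

Finally, let $\sigma$ be a polarity of any projective plane of order $q$ on $V$, and suppose that its polarity graph contains $G$.
Then $\sigma$ satisfies the hypotheses of Claim \ref{cla:unique}, so $\sigma=\pi$. This proves uniqueness, and with it Theorem \ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:concluding}
The assumption that $q$ is even enters only through Lemma \ref{lem:count}(c), which gives each vertex of degree $q+1$ an edge lying in no triangle.
For odd $q$ we have no substitute for this, although Lemma \ref{lem:g} remains valid.

The assumption $c<1$ is what keeps $g(V)$ below $2q$, as Claims \ref{cla:dichotomy} and \ref{cla:L} and inequality \eqref{equ:h} require.
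By contrast, the proof of Lemma \ref{lem:g} gives $g(S^+)=O(\sqrt q)$ whenever $e(G)\geq\frac12q(q+1)^2-O(q)$, so bounding the vertices of large degree is not what limits this approach.
An example in \cite{HMY23} shows that for $q=2^k$ the conclusion can fail with $\frac12q(q+1)^2-q+1$ edges.
Our argument does not decide what happens when the loss is between $\frac12q$ and $q$.

\end{document}
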